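\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\ext}{{\R^4\backslash\K}}
\newcommand{\bdy}{{\partial\K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cd}{\,\cdot\,}
\newcommand{\nm}[1]{\bigl\|\,#1\,\bigr\|}

\begin{document}

\title[A short proof of almost global existence]
{A short proof of almost global existence for quasilinear wave equations in 4-dimensional exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helms and Metcalfe proved that quasilinear Dirichlet-wave equations outside an obstacle in $\R^4$, with data of size $\eps$, have smooth solutions up to time $\exp(c/\eps)$. Their theorem allows quadratic dependence on the solution itself, and it assumes only that local energy decays with a loss of derivatives. We give a short proof of this theorem. It rests on the energy inequality and on one linear estimate, which is $L^1$ in time. Two norms suffice to close the argument, the scaling vector field is not used, and the local energy need only decay at an integrable rate.
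\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to give a simpler proof of the almost global existence theorem of Helms and Metcalfe \cite{HM} for quasilinear wave equations in 4-dimensional exterior domains.

Let $\K\subset\R^4$ be a bounded open set with smooth boundary, possibly disconnected, normalized so that $0\in\K\subset\{|x|<1\}$. With $\Box=\partial_t^2-\Delta$ and $u'=(\partial_tu,\nabla_xu)$, the problem is
\begin{equation}\label{main}
\begin{cases}
\Box u=Q(u,u',u''),\quad (t,x)\in[0,T]\times\ext,\\
u(t,\cd)|_{\bdy}=0,\\
u(0,\cd)=f,\quad \partial_tu(0,\cd)=g.
\end{cases}
\end{equation}
The nonlinearity has the form
\[
Q(u,u',u'')=A(u,u')+B^{\alpha\beta}(u,u')\partial_\alpha\partial_\beta u,
\]
where $\partial_0=\partial_t$ and repeated indices are summed from $0$ to $4$. The functions $A$ and $B^{\alpha\beta}=B^{\beta\alpha}$ are smooth, $A$ vanishes to second order at the origin, and $B^{\alpha\beta}(0,0)=0$. The equation determines each $\partial_t^ku(0,\cd)$ from small data $(f,g)$. The data satisfy the compatibility conditions to infinite order if all of these functions vanish on $\bdy$; see \cite{KSS2}.

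The hypothesis on the obstacle is that of \cite{HM}. There are $\sigma>0$ and an integer $D\ge0$ such that every smooth solution of $\Box v=0$, $v|_\bdy=0$, with Cauchy data supported in $\{|x|<10\}$ obeys
\begin{equation}\label{led}
\|v'(t,\cd)\|_{L^2(|x|<10)}\lesssim\la t\ra^{-2-\sigma}\sum_{|\nu|\le D}\|\partial^\nu v'(0,\cd)\|_2,\qquad t\ge0.
\end{equation}
Here $\la t\ra=(1+t^2)^{1/2}$ and $\partial^\nu$ is a space-time derivative. Norms of functions on $\ext$ are taken over the part of the indicated region that lies in $\ext$. Implicit constants never depend on $\eps$ or on the length of the time interval. Nontrapping obstacles satisfy \eqref{led} with $D=0$ \cite{Ral2}, while trapped rays force $D>0$ \cite{Ral1}.

\begin{theorem}[Helms--Metcalfe]\label{thm1}
Let $\K$ satisfy \eqref{led}, let $Q$ be as above, and fix $R_0\ge1$. Put $N=9D+35$. There are $c,\eps_0>0$ with the following property. Suppose that $f,g\in C^\infty(\ext)$ vanish for $|x|>R_0$, satisfy the compatibility conditions to infinite order, and obey
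\begin{equation}\label{data}
\sum_{|\nu|\le N}\|\partial_x^\nu f\|_2+\sum_{|\nu|\le N-1}\|\partial_x^\nu g\|_2\le\eps
\end{equation}
with $0<\eps\le\eps_0$. Then \eqref{main} has a unique solution $u\in C^\infty([0,T_\eps]\times\ext)$, where $T_\eps=\exp(c/\eps)$.
\end{theorem}

The proof shows that $\la t\ra^{-2-\sigma}$ in \eqref{led} may be replaced by any integrable function. The dependence of the constants on $R_0$, which is implicit in \cite{HM}, cannot be removed. Indeed, let $Q=u^2$ and $f=0$, and let $g$ be a bump of height about $\eps R^{-2}$ that is constant on a ball of radius $R$ in $\ext$. If $R$ is a large multiple of $1/\eps$, the ordinary differential equation $\partial_t^2u=u^2$ produces blow-up before time $R$.

Without an obstacle, the lifespan $\exp(c/\eps)$ is due to H\"ormander \cite{Hor}, and it was improved to $\exp(c/\eps^2)$ by Li and Zhou \cite{LZ}; see also \cite{LS}. For star-shaped obstacles these two bounds were obtained by Du, Metcalfe, Sogge and Zhou \cite{DMSZ} and by Zha and Zhou \cite{ZZ}, respectively. Both papers use variable coefficient localized energy estimates whose proof needs star-shapedness. The argument of \cite{HM} is the only earlier one that we know under \eqref{led}. It combines weighted $L^2_{t,x}$ estimates, an estimate for forcing terms in divergence form, energy estimates for a modified scaling vector field, the boundary term estimates of \cite{MS1,MS2}, and a pointwise bound of Klainerman--Sideris type \cite{KS}. These feed an iteration in a norm with nine parts.

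We use the vector field method \cite{Kl} with only the translations $\partial_\alpha$ and the rotations $\Omega_{ij}=x_i\partial_j-x_j\partial_i$, all of which commute with $\Box$. Set
\[
M=D+4,\qquad\text{so that}\qquad N=9M-1.
\]
If $Z^\mu$ is a product, in any order, of $a$ translations and $b$ rotations, we define its \emph{weight} to be $[\mu]=a+Mb$, and we write
\[
|v|_k=\sum_{[\mu]\le k}|Z^\mu v|.
\]
Two elementary facts will be used. First, $[\Omega_{ij},\partial_\alpha]$ is zero or, up to sign, a translation. Second, on any fixed bounded set of $x$,
\begin{equation}\label{bounded}
|Z^\mu v|\lesssim\sum_{|\nu|\le a+b}|\partial^\nu v|.
\end{equation}

The whole proof concerns the two quantities
\begin{equation}\label{norms}
E(T)=\sup_{0\le t\le T}\nm{|u|_N}_2,\qquad W(T)=\int_0^T\nm{\la x\ra^{-1}|u|_{8M}}_2\,dt.
\end{equation}
We shall show that, as long as $E=E(T)$ is small,
\begin{equation}\label{apriori}
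E\le C_1(\eps+EW+E^2),\qquad W\le C_1(\eps+EW)\log(2+T).
\end{equation}
The theorem follows at once from these inequalities.

Two observations are responsible for \eqref{apriori}. The first is that free waves in $\R^4$ satisfy a scale-invariant localized estimate that is $L^1$ in time (Proposition \ref{free}). It bounds $W$, and $W$ controls the $L^1_tL^\infty_x$ norm that the energy inequality requires. No pointwise decay in $t$ is then needed, so the scaling vector field can be dropped. The second is that the weight $[\mu]$ leaves room for the loss in \eqref{led}. The terms that the energy inequality does not reach are the pure rotations of $u$ and the errors caused by rotations near the obstacle. All of them are controlled by $|u|_{N-M+1}=|u|_{8M}$, and at that level the linear estimate applies.

Several ingredients come from earlier work. The closest predecessor of Proposition \ref{free} is \cite[Lemma 5.1]{MS2}, an $L^1_t$ estimate on a fixed ball that spends angular derivatives on the forcing term. The mixed norm that we place on the forcing term, and the resulting $L^\infty_tL^2_x$ bound, are from Du and Zhou \cite{DZ} and \cite{DMSZ}. The Plancherel argument in the proof is that of Smith and Sogge \cite{SS}. Passing from the unit ball to a logarithmic bound by scaling is the method of Keel, Smith and Sogge \cite{KSS1}; see \cite{ZZ} for a related $L^2_{t,x}$ estimate. The cutoff arguments follow \cite{SS,KSS1,MS2}. Trading rotations for many translations is customary in obstacle problems \cite{MS1}, and weighted counts of vector fields appear, for instance, in \cite{IP,IS}. What we add is the scale-invariant $L^1_t$ estimate and the reduction of the theorem to \eqref{apriori}. Apart from textbook linear theory, the only result we quote is local existence.

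Section 2 contains the linear estimates. Section 3 has a Sobolev inequality and a pointwise bound for the nonlinearity. Theorem \ref{thm1} is proved in Section 4.

\section{$L^2$ estimates}

\subsection{Estimates on $\R\times\R^4$}

Write $\|h(r\cd)\|_\omega$ for the $L^2(\Sph^3)$ norm of $\omega\mapsto h(r\omega)$, and let
\[
\|h\|_*=\int_0^\infty\|h(r\cd)\|_\omega\,r^2\,dr,
\]
so that
\begin{equation}\label{pairing}
\Bigl|\int_{\R^4}hw\,dx\Bigr|\le\|h\|_*\,\sup_{r>0}\,r\|w(r\cd)\|_\omega.
\end{equation}
Integrating $\partial_\rho w$ and $\partial_\rho|w|^2$ over $r<\rho<\infty$ and using the Cauchy--Schwarz inequality gives the trace inequalities
\begin{equation}\label{trace}
r^2\|w(r\cd)\|_\omega^2\le\|\nabla w\|_2^2,\qquad r^3\|w(r\cd)\|_\omega^2\le2\|w\|_2\|\nabla w\|_2,\qquad w\in H^1(\R^4).
\end{equation}

\begin{prop}\label{free}
Let $v\in C^\infty([0,T]\times\R^4)$ have zero Cauchy data and vanish for large $|x|$. Then
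\begin{multline}\label{freeest}
\sup_{0\le t\le T}\|v\|_2+\sup_{R>0}\frac1R\int_0^T\|v\|_{L^2(|x|<R)}\,dt
+\frac1{\log(2+T)}\int_0^T\|\la x\ra^{-1}v\|_2\,dt\\
\lesssim\int_0^T\|\Box v\|_*\,dt.
\end{multline}
\end{prop}

\begin{proof}
If $2^J\approx 2+T$, then
\[
\|\la x\ra^{-1}v\|_2\lesssim\sum_{j=0}^J2^{-j}\|v\|_{L^2(|x|<2^j)}+(2+T)^{-1}\|v\|_2,
\]
so the first two terms in \eqref{freeest} control the third. Let $S(t)=\sin(t\sqrt{-\Delta})/\sqrt{-\Delta}$. By Duhamel's principle, it suffices to prove for $h\in C_0^\infty(\R^4)$ that
\begin{equation}\label{hom}
\|S(t)h\|_2\lesssim\|h\|_*,\qquad\int_0^\infty\|S(t)h\|_{L^2(|x|<R)}\,dt\lesssim R\|h\|_*.
\end{equation}
The first bound follows by duality from \eqref{pairing}, \eqref{trace} and $\|\nabla S(t)\phi\|_2\le\|\phi\|_2$.

The second bound is invariant under scaling, so we take $R=1$. By duality and \eqref{pairing}, it reduces to the following claim. If $G\in C_0^\infty((0,\infty)\times\{|x|<1\})$ and $\|G(t,\cd)\|_2\le1$ for all $t$, then
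\[
w=\int_0^\infty S(t)G(t,\cd)\,dt\quad\text{satisfies}\quad r\|w(r\cd)\|_\omega\lesssim1\quad\text{for all }r>0.
\]
Fix $r$, put $\tau=2(1+r)$, and let $w_1$ and $w_2$ be the contributions to $w$ of $t<\tau$ and $t>\tau$.

For $|x-y|<t$, the kernel of $S(t)$ is a constant multiple of $(t^2-|x-y|^2)^{-3/2}$. This is $O(t^{-3})$ when $|x|=r$, $|y|<1$ and $t>\tau$. Hence $|w_2|\lesssim\tau^{-2}$ on $\{|x|=r\}$, which is more than we need.

For $w_1$, set $H_\lambda=\int_0^\tau\sin(t\lambda)G(t,\cd)\,dt$. Then $\widehat{w_1}(\lambda\omega)=\lambda^{-1}\widehat{H_\lambda}(\lambda\omega)$. Since $H_\lambda$ is supported in the unit ball,
\[
\|\widehat{H_\lambda}\|_\infty+\|\widehat{H_\lambda}\|_{H^1}\lesssim\|H_\lambda\|_2.
\]
Use the $L^\infty$ bound for $\lambda\le1$, and the $H^1$ bound together with \eqref{trace} for $\lambda\ge1$. Plancherel's theorem, first in $x$ and then in $t$, gives
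\[
\|w_1\|_{H^1}^2\approx\int_0^\infty(\lambda+\lambda^3)\|\widehat{H_\lambda}(\lambda\cd)\|_\omega^2\,d\lambda
\lesssim\int_0^\infty\|H_\lambda\|_2^2\,d\lambda\approx\int_0^\tau\|G(t,\cd)\|_2^2\,dt\le\tau.
\]
By \eqref{trace} again, $r^2(1+r)\|w_1(r\cd)\|_\omega^2\lesssim\tau=2(1+r)$. This proves the claim.
\end{proof}

\subsection{Energy estimates on $\R\times\ext$}

Call $v\in C^\infty([0,T]\times\ext)$ \emph{admissible} if it vanishes for $x\in\bdy$ and for large $|x|$. We recall two standard estimates for such functions.

Let $\Box_\gamma=\Box+\gamma^{\alpha\beta}(t,x)\partial_\alpha\partial_\beta$, where $\gamma$ is smooth and symmetric and $\sum|\gamma^{\alpha\beta}|\le1/4$. Multiply $\Box_\gamma v$ by $2\partial_tv$ and integrate over $\ext$. There is no boundary term, because $\partial_tv=0$ on $\bdy$. The resulting energy density $|v'|^2+2\gamma^{0\alpha}\partial_tv\,\partial_\alpha v-\gamma^{\alpha\beta}\partial_\alpha v\,\partial_\beta v$ is comparable to $|v'|^2$, and so
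\begin{equation}\label{energy}
\sup_{0\le t\le T}\|v'\|_2\lesssim\|v'(0,\cd)\|_2+\int_0^T\bigl(\|\Box_\gamma v\|_2+\|\gamma'\|_\infty\|v'\|_2\bigr)\,dt.
\end{equation}

Next, if $h$ vanishes on $\bdy$ and for large $|x|$, elliptic regularity \cite[Chapter 8]{GT} gives
\[
\|\nabla h\|_{H^{l+1}(|x|<\rho)}\lesssim\|\Delta h\|_{H^l(|x|<\rho')}+\|\nabla h\|_{L^2(|x|<\rho')}
\]
for $3\le\rho<\rho'$ and for $\rho=\rho'=\infty$. The $L^2$ norm of $h$ is needed only on a bounded set, where Poincar\'e's inequality removes it. Apply this to $h=\partial_t^jv$, write $\Delta=\partial_t^2-\Box$, and induct on the number of spatial derivatives. For $R=3$ and $R=\infty$, and at each fixed time, we obtain
\begin{equation}\label{elliptic}
\sum_{|\nu|\le k}\|\partial^\nu v'\|_{L^2(|x|<R)}\lesssim\sum_{j\le k}\|\partial_t^jv'\|_{L^2(|x|<2R)}+\sum_{|\nu|\le k-1}\|\partial^\nu\Box v\|_{L^2(|x|<2R)}.
\end{equation}

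\subsection{Localized estimates on $\R\times\ext$}

The hypothesis \eqref{led} enters only through the next lemma.

\begin{lemma}\label{compact}
Let $z$ be admissible and vanish near $t=0$, and suppose that $G=\Box z$ vanishes for $|x|>3$. Then for each $k\ge0$,
\[
\int_0^T\sum_{|\nu|\le k+1}\|\partial^\nu z\|_{L^2(|x|<3)}\,dt\lesssim\int_0^T\sum_{|\nu|\le k+D}\|\partial^\nu G\|_2\,dt.
\]
\end{lemma}

\begin{proof}
Extend $z$ by zero to $t<0$. Choose $\psi\in C_0^\infty((-1,1))$ with $\sum_j\psi(t-j)=1$, and put
\[
G_j=\psi(t-j)G,\qquad m_j=\int_0^T\sum_{|\nu|\le k+D}\|\partial^\nu G_j\|_2\,dt.
\]
Let $z_j$ be the solution of $\Box z_j=G_j$, $z_j|_\bdy=0$, that vanishes for $t\le\max(0,j-1)$. It is smooth, since $G_j$ is smooth and vanishes for those $t$, and $z=\sum_jz_j$.

Apply \eqref{energy} with $\gamma=0$ to $\partial_t^iz_j$ for $i\le k+D$, and then use \eqref{elliptic} with $R=\infty$. The last sum in \eqref{elliptic} is at most $m_j$, because $G_j=\int_0^t\partial_sG_j\,ds$. Thus
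\begin{equation}\label{zj}
\sum_{|\nu|\le k+D}\|\partial^\nu z_j'(t,\cd)\|_2\lesssim m_j,\qquad 0\le t\le T.
\end{equation}
For $t\ge j+1$, each $\partial_t^iz_j$ solves the homogeneous equation, with data at $t=j+1$ supported in $\{|x|\le5\}$. We apply \eqref{led} to it for $i\le k$, bounding the data by \eqref{zj}. Then \eqref{elliptic} with $R=3$ gives
\[
\sum_{|\nu|\le k}\|\partial^\nu z_j'(t,\cd)\|_{L^2(|x|<3)}\lesssim\la t-j\ra^{-2-\sigma}m_j.
\]
By \eqref{zj}, this also holds for $|t-j|\le1$, and it is trivial for $t<j-1$. Integrate in $t$ and sum in $j$. The sum of the $m_j$ is bounded by the right side of the asserted inequality, and Poincar\'e's inequality supplies the term $\nu=0$ on the left.
\end{proof}

For functions on $\ext$, set
\[
\|h\|_Y=\|h\|_2+\int_1^\infty\|h(r\cd)\|_\omega\,r^2\,dr.
\]
Fix also $\eta\in C^\infty(\R^4)$ with $\eta=0$ for $|x|\le2$ and $\eta=1$ for $|x|\ge3$. The following is our main linear estimate.

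\begin{prop}\label{exterior}
Let $v$ be admissible and vanish near $t=0$. Then for each $k\ge0$,
\begin{multline}\label{extest}
\sup_{0\le t\le T}\nm{|v|_k}_2+\int_0^T\nm{|v|_{k+1}}_{L^2(|x|<3)}\,dt
+\frac1{\log(2+T)}\int_0^T\nm{\la x\ra^{-1}|v|_k}_2\,dt\\
\lesssim\int_0^T\nm{|\Box v|_{k+D+1}}_Y\,dt.
\end{multline}
\end{prop}

\begin{proof}
Let $F=\Box v$, and denote the right side of \eqref{extest} by $\Lambda$. Let $v_0$ solve $\Box v_0=\eta F$ in $[0,T]\times\R^4$ with zero data. Proposition \ref{free}, applied to the derivatives of $v_0$, gives
\[
\int_0^T\sum_{|\nu|\le k+D+1}\|\partial^\nu v_0\|_{L^2(|x|<3)}\,dt\lesssim\Lambda.
\]
The function $z=v-\eta v_0$ is admissible, and
\[
\Box z=(1-\eta^2)F-[\Box,\eta]v_0
\]
vanishes for $|x|>3$. As $[\Box,\eta]$ has order one, Lemma \ref{compact} and \eqref{bounded} bound the second term in \eqref{extest} by a multiple of $\Lambda$. That term controls the part of the third term where $|x|<3$. By the fundamental theorem of calculus in $t$, it also controls the corresponding part of the first.

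For $|x|\ge3$ and $[\mu]\le k$ we have $Z^\mu v=\eta Z^\mu v$, and on all of $\R^4$,
\[
\Box(\eta Z^\mu v)=\eta Z^\mu F+[\Box,\eta]Z^\mu v.
\]
The commutator is supported in $\{2\le|x|\le3\}$, so
\[
\|\Box(\eta Z^\mu v)\|_*\lesssim\nm{|F|_k}_Y+\nm{|v|_{k+1}}_{L^2(|x|<3)}.
\]
The time integral of the right side is $O(\Lambda)$. Applying Proposition \ref{free} to $\eta Z^\mu v$ finishes the proof.
\end{proof}

\section{Pointwise estimates}

We need a weak form of the usual Sobolev inequality on annuli \cite{Kl}, and a product estimate of the type used in \cite{DMSZ}.

\begin{lemma}\label{sobolev}
Let $h$ be smooth. At each fixed time, and for any $\phi\in L^2(\ext)$,
\[
\|h\|_\infty\lesssim\nm{\la x\ra^{-1}|h|_{3M}}_2,\qquad\|h\phi\|_Y\lesssim\nm{\la x\ra^{-1}|h|_{3M}}_2\,\|\phi\|_2.
\]
\end{lemma}

\begin{proof}
For $r\ge1$, Sobolev's lemma on $\Sph^3$ gives
\begin{equation}\label{sphere}
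\sup_{\omega}|h(r\omega)|\lesssim\sum_{|\nu|\le2}\|\Omega^\nu h(r\cd)\|_\omega.
\end{equation}
By Sobolev's lemma on the interval $[r,r+1]$, the right side is bounded by a multiple of $r^{-3/2}\nm{|h|_{2M+1}}_{L^2(r<|x|<r+1)}$. Near the obstacle we use $H^3\subset L^\infty$ instead. This proves the first inequality, and with it the bound for $\|h\phi\|_2$. Finally,
\[
\int_1^\infty\|(h\phi)(r\cd)\|_\omega\,r^2\,dr\le\Bigl(\int_1^\infty r^{-2}\sup_\omega|h(r\omega)|^2\,r^3\,dr\Bigr)^{1/2}\|\phi\|_2,
\]
and \eqref{sphere} bounds the first factor.
\end{proof}

In the next lemma, $Q$ and $B^{\alpha\beta}$ are evaluated at a smooth function $u$.

\begin{lemma}\label{nonlinear}
At any point where $|u|_{5M}\le1$, and for $[\mu]\le N-1$,
\[
|Z^\mu Q-B^{\alpha\beta}\partial_\alpha\partial_\beta Z^\mu u|+|Q|_{N-2}\lesssim|u|_{5M}|u|_N.
\]
\end{lemma}

\begin{proof}
By Taylor's theorem and the chain and product rules, $Z^\mu Q$ is a sum of terms
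\[
a(u,u')\prod_{i=1}^pZ^{\mu_i}\partial^{\nu_i}u,\qquad p\ge2,\quad|\nu_i|\le2,\quad\sum_i[\mu_i]\le[\mu],
\]
with $a$ smooth. Order the factors so that $[\mu_1]$ is largest. For $i\ge2$ we have $[\mu_i]+|\nu_i|\le(N-1)/2+2\le5M$, so these factors together are $O(|u|_{5M})$. The first factor is at most $|u|_N$ unless $[\mu_1]=N-1$ and $|\nu_1|=2$. That case arises only in the term $B^{\alpha\beta}Z^\mu\partial_\alpha\partial_\beta u$. Hence
\[
|Z^\mu Q-B^{\alpha\beta}Z^\mu\partial_\alpha\partial_\beta u|\lesssim|u|_{5M}|u|_N.
\]
Now $|B^{\alpha\beta}|\lesssim|u|_1$, and $[Z^\mu,\partial_\alpha\partial_\beta]$ is a combination of products of weight at most $[\mu]+2-M\le N$. This proves the bound for the first term. The bound for $|Q|_{N-2}$ follows, since $|\partial_\alpha\partial_\beta Z^\mu u|\le|u|_N$ when $[\mu]\le N-2$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We use the standard local theory in the following form. See \cite[Theorems 9.4 and 9.5]{KSS2} and \cite[Theorem 6.1]{MS2}. It requires no geometric assumption on $\K$.

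\begin{theorem}\label{local}
Let $N\ge10$. There are $\delta_0,C_0>0$ such that the following holds for every $R\ge1$. If $f,g\in C^\infty(\ext)$ vanish for $|x|>R$, satisfy the compatibility conditions to infinite order, and obey \eqref{data} with $\eps\le\delta_0$, then \eqref{main} has a unique solution in $C^\infty([0,1]\times\ext)$. It vanishes for $|x|>R+t$, and
\[
\sup_{0\le t\le1}\sum_{|\nu|\le N}\|\partial^\nu u(t,\cd)\|_2\le C_0\eps.
\]
\end{theorem}

For data as in Theorem \ref{thm1}, the support statement and \eqref{bounded} give
\begin{equation}\label{start}
\sup_{0\le t\le1}\nm{|u|_N}_Y\lesssim\eps,
\end{equation}
with a constant that depends on $R_0$.

Suppose now that $u$ is an admissible solution on $[0,T]$ with $T\ge1$. Define $E=E(T)$ and $W=W(T)$ by \eqref{norms}, and let
\[
b(t)=\nm{\la x\ra^{-1}|u|_{8M}}_2,\qquad\text{so that}\qquad b(t)\le E,\quad\int_0^Tb(t)\,dt=W.
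\]
Lemma \ref{sobolev}, applied to $h=Z^\mu u$ with $[\mu]\le5M$, gives
\begin{equation}\label{product}
\nm{|u|_{5M}}_\infty\lesssim b(t),\qquad\nm{|u|_{5M}|u|_N}_Y\lesssim b(t)E.
\end{equation}
We assume that $E\le\delta_1$, where the constant $\delta_1>0$ is so small that this implies $|u|_{5M}\le1$ and $\sum|B^{\alpha\beta}(u,u')|\le1/4$. Under this assumption we prove \eqref{apriori}.

\medskip
\noindent\textbf{Bound for $W$.}
Let $\zeta(t)$ be smooth, with $\zeta=0$ for $t\le1/2$ and $\zeta=1$ for $t\ge1$. Then $\Box(\zeta u)=\zeta Q+[\Box,\zeta]u$. By Lemma \ref{nonlinear}, \eqref{start} and \eqref{product},
\[
\int_0^T\nm{|\Box(\zeta u)|_{N-2}}_Y\,dt\lesssim\eps+EW.
\]
Our choice of $M$ makes $8M+D+1=N-2$. We may therefore apply Proposition \ref{exterior} to $\zeta u$ with $k=8M$. Using \eqref{start} for $t\le1$, we find
\begin{equation}\label{low}
\sup_{0\le t\le T}\nm{|u|_{8M}}_2+\int_0^T\nm{|u|_{8M}}_{L^2(|x|<3)}\,dt+\frac W{\log(2+T)}\lesssim\eps+EW.
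\end{equation}
This contains the second inequality in \eqref{apriori}.

\medskip
\noindent\textbf{Bound for $E$.}
A product of weight at most $N=9M-1$ that consists only of rotations has weight at most $8M$. In any other product we can commute a translation to the left. Hence
\begin{equation}\label{split}
|u|_N\lesssim|u|_{8M}+\sum_{[\mu]\le N-1}|(Z^\mu u)'|.
\end{equation}
A product of weight at most $N$ that contains a rotation has at most $N-M+1=8M$ factors. So if $[\mu]\le N-1$ and $Z^\mu$ contains a rotation, \eqref{bounded} gives
\begin{equation}\label{near}
|Z^\mu u|+|(Z^\mu u)'|\lesssim|u|_{8M}\qquad\text{for }|x|\le3.
\end{equation}

Let $\mathcal V$ be the finite set consisting of the functions $\partial_t^ju$ with $j\le N-1$, and the functions $\eta Z^\mu u$ where $[\mu]\le N-1$ and $Z^\mu$ contains a rotation. All of them are admissible. To the terms of \eqref{split} with no rotation we apply \eqref{elliptic} with $R=\infty$, noting that $\nm{|Q|_{N-2}}_2\lesssim E^2$ by Lemma \ref{nonlinear} and \eqref{product}. For the other terms we use \eqref{near} where $|x|\le3$, and $\eta=1$ elsewhere. With \eqref{low}, this yields
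\begin{equation}\label{reduce}
E\lesssim\eps+EW+E^2+\sum_{v\in\mathcal V}\sup_{0\le t\le T}\|v'\|_2.
\end{equation}

Take $\gamma^{\alpha\beta}=-B^{\alpha\beta}(u,u')$. Then $\|\gamma'\|_\infty\lesssim b(t)$ by \eqref{product}, and
\[
\Box_\gamma Z^\mu u=Z^\mu Q-B^{\alpha\beta}\partial_\alpha\partial_\beta Z^\mu u.
\]
The commutator $[\Box_\gamma,\eta]$ is a first order operator with bounded coefficients supported in $\{|x|\le3\}$. Therefore Lemma \ref{nonlinear}, \eqref{product} and \eqref{near} show that every $v\in\mathcal V$ satisfies
\[
\|\Box_\gamma v\|_2+\|\gamma'\|_\infty\|v'\|_2\lesssim b(t)E+\nm{|u|_{8M}}_{L^2(|x|<3)}.
\]
By \eqref{energy}, \eqref{start} and \eqref{low}, we get $\sup_t\|v'\|_2\lesssim\eps+EW$. Inserting this in \eqref{reduce} proves the first inequality in \eqref{apriori}.

\medskip
\noindent\textbf{The continuity argument.}
By \eqref{start}, we may enlarge the constant $C_1\ge1$ in \eqref{apriori} so that $E(1)+W(1)\le C_1\eps$. Let $c=1/(32C_1^2)$, and let $\eps_0\le c/2$ be so small that $4C_1\eps_0\le\delta_1$ and $8C_1\eps_0\le\delta_0$.

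Consider the set of $T\in[1,T_\eps]$ for which an admissible solution exists on $[0,T]$ and satisfies
\begin{equation}\label{boot}
E(T)\le4C_1\eps,\qquad W(T)\le\frac1{4C_1}.
\end{equation}
This set contains $T=1$. For any $T$ in it, $EW\le\eps$, $E^2\le\eps$ and $\log(2+T)\le2+c/\eps$. Thus \eqref{apriori} improves \eqref{boot} to
\begin{equation}\label{improved}
E(T)\le3C_1\eps,\qquad W(T)\le2C_1(2\eps+c)\le\frac1{8C_1}.
\end{equation}
The Cauchy data of $u$ at time $T$ are compactly supported and have size at most $\delta_0$ in the sense of \eqref{data}. They satisfy the compatibility conditions, since they come from a smooth solution. Theorem \ref{local} therefore extends $u$ to $[0,T+1]$.

It follows that $u$ exists beyond the supremum $T_*$ of our set. Since $E$ and $W$ are continuous in $T$, \eqref{improved} holds at $T_*$, and \eqref{boot} holds slightly past $T_*$. This forces $T_*=T_\eps$. Uniqueness follows from Theorem \ref{local}, applied on successive time intervals. \qed

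\begin{thebibliography}{99}

\bibitem{DMSZ} Y. Du, J. Metcalfe, C. D. Sogge and Y. Zhou, \emph{Concerning the Strauss conjecture and almost global existence for nonlinear Dirichlet-wave equations in 4-dimensions}, Comm. Partial Differential Equations \textbf{33} (2008), 1487--1506.

\bibitem{DZ} Y. Du and Y. Zhou, \emph{The lifespan for nonlinear wave equation outside of star-shaped obstacle in three space dimensions}, Comm. Partial Differential Equations \textbf{33} (2008), 1455--1486.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{HM} J. Helms and J. Metcalfe, \emph{Almost global existence for 4-dimensional quasilinear wave equations in exterior domains}, arXiv:1402.4873.

\bibitem{Hor} L. H\"ormander, \emph{On the fully nonlinear Cauchy problem with small data. II}, in Microlocal analysis and nonlinear waves, IMA Vol. Math. Appl. \textbf{30}, Springer, 1991, 51--81.

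\bibitem{IS} M. Ifrim and A. Stingo, \emph{Almost global well-posedness for quasilinear strongly coupled wave-Klein-Gordon systems in two space dimensions}, arXiv:1910.12673.

\bibitem{IP} A. D. Ionescu and B. Pausader, \emph{On the global regularity for a wave-Klein-Gordon coupled system}, Acta Math. Sin. (Engl. Ser.) \textbf{35} (2019), 933--986.

\bibitem{KSS1} M. Keel, H. F. Smith and C. D. Sogge, \emph{Almost global existence for some semilinear wave equations}, J. Anal. Math. \textbf{87} (2002), 265--279.

\bibitem{KSS2} M. Keel, H. F. Smith and C. D. Sogge, \emph{Global existence for a quasilinear wave equation outside of star-shaped domains}, J. Funct. Anal. \textbf{189} (2002), 155--226.

\bibitem{Kl} S. Klainerman, \emph{The null condition and global existence to nonlinear wave equations}, Lectures in Appl. Math. \textbf{23}, Amer. Math. Soc., 1986, 293--326.

\bibitem{KS} S. Klainerman and T. C. Sideris, \emph{On almost global existence for nonrelativistic wave equations in 3D}, Comm. Pure Appl. Math. \textbf{49} (1996), 307--321.

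\bibitem{LZ} T. T. Li and Y. Zhou, \emph{A note on the life-span of classical solutions to nonlinear wave equations in four space dimensions}, Indiana Univ. Math. J. \textbf{44} (1995), 1207--1248.

\bibitem{LS} H. Lindblad and C. D. Sogge, \emph{Long-time existence for small amplitude semilinear wave equations}, Amer. J. Math. \textbf{118} (1996), 1047--1135.

\bibitem{MS1} J. Metcalfe and C. D. Sogge, \emph{Hyperbolic trapped rays and global existence of quasilinear wave equations}, Invent. Math. \textbf{159} (2005), 75--117.

\bibitem{MS2} J. Metcalfe and C. D. Sogge, \emph{Global existence for Dirichlet-wave equations with quadratic nonlinearities in high dimensions}, Math. Ann. \textbf{336} (2006), 391--420; arXiv:math/0404420.

\bibitem{Ral1} J. V. Ralston, \emph{Solutions of the wave equation with localized energy}, Comm. Pure Appl. Math. \textbf{22} (1969), 807--823.

\bibitem{Ral2} J. V. Ralston, \emph{Note on the decay of acoustic waves}, Duke Math. J. \textbf{46} (1979), 799--804.

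\bibitem{SS} H. F. Smith and C. D. Sogge, \emph{Global Strichartz estimates for nontrapping perturbations of the Laplacian}, Comm. Partial Differential Equations \textbf{25} (2000), 2171--2183.

\bibitem{ZZ} D. Zha and Y. Zhou, \emph{Lifespan of classical solutions to quasilinear wave equations outside of a star-shaped obstacle in four space dimensions}, arXiv:1503.02113.

\end{thebibliography}

\end{document}
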